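\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vr}{\mathbf{r}}

\begin{document}

\title{Nearly tight characterization of the singlet fidelity certified by a CHSH violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two black boxes that violate the CHSH inequality strongly enough must share a state that
resembles the singlet, up to local isometries. The best fidelity that a given violation can
guarantee is unknown. In particular, the threshold above which it exceeds the trivial value
$1/2$ has only been located between $2.05$ and $2.106$. In this paper we improve both ends of
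this interval analytically. Using non-unital extraction channels, we prove that a CHSH value
$2\sqrt2-\epsilon$ certifies a singlet fidelity of at least $1-2\epsilon/3$, in any dimension.
This is stronger than the bounds of the SWAP method and of Kaniewski. We then construct states
which show that the coefficient $2/3$ cannot be lowered to $0.6613$, whatever the extraction
procedure. The threshold thus lies between $2.0723$ and $2.0785$, and the optimal fidelity is
determined to within $0.004$ for every CHSH value.
\end{abstract}

\maketitle

\section{Introduction}

A Bell test can reveal which state a source produces even when nothing is known about the
measurement devices. The basic example of such \emph{self-testing}~\cite{my} is the
Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{chsh}: its maximal quantum value $2\sqrt2$
requires a maximally entangled pair of qubits~\cite{sw,pr}. Since experiments only reach a value
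$\beta=2\sqrt2-\epsilon$, one needs to know which singlet fidelity is guaranteed when
$\epsilon>0$. This question was posed by Bardyn \emph{et al.}~\cite{bardyn}, who solved it for
two-qubit states and for parties who may communicate while extracting the singlet.

For unknown dimension and no communication, early bounds were informative only for very small
$\epsilon$~\cite{mys,ruv}. The SWAP method of Bancal, Navascu\'es, Scarani, V\'ertesi and
Yang~\cite{swap,swapprl} reached the experimental regime. It yields numerically a fidelity of
about $1-1.1\epsilon$, and improves on the trivial value $1/2$ for $\beta\gtrsim2.37$.
Kaniewski~\cite{kaniewski} replaced the swap circuit with dephasing channels and proved the bound
\begin{equation}
1-\frac{4+5\sqrt2}{16}\,\epsilon\approx1-0.6919\,\epsilon,
\label{kan}
\end{equation}
which is non-trivial for $\beta>(16+14\sqrt2)/17\approx2.1058$. To our knowledge this is still
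the best bound based on the CHSH value alone, and it is the one used in recent experimental and
theoretical work~\cite{storz,salek}. Better bounds are known when more of the statistics is taken
into account~\cite{genchsh}.

In the other direction, a small violation certifies nothing. Coopmans, Kaniewski and
Schaffner~\cite{coopmans} found a state with $\beta\approx2.0014$ and trivial singlet fidelity.
Valcarce \emph{et al.}~\cite{valcarce} raised this value to $2.05$ with a computer-assisted proof,
and left the exact threshold open; see also Ref.~\cite{bhavsar}. Recent progress on related
problems does not cover this case. The tight bounds for GHZ states concern three or more
parties~\cite{kaniewski,cao,kreindel}, and the semidefinite hierarchy of Ref.~\cite{chen}, which
optimizes the extraction map, does not treat two local maps at once.

In this paper we improve both Eq.~\eqref{kan} and the example of Ref.~\cite{valcarce}, and reduce
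the gap between them by a factor of about nine. Neither proof relies on numerical optimization.

We begin in Section~\ref{sec:st} with the definitions and a precise statement of the result.
Section~\ref{sec:method} constructs the extraction channels and reduces the lower bound to a
scalar inequality, whose proof is given in Appendix~\ref{app:proof}. Section~\ref{sec:limit}
presents the states that limit every possible method. Section~\ref{sec:compare} compares the
outcome with earlier bounds.

\section{Self-testing}
\label{sec:st}

Alice and Bob share a state $\rho$ on $\mathcal H_A\otimes\mathcal H_B$. Each has two binary
measurements, described by Hermitian operators $A_0,A_1$ and $B_0,B_1$ of norm at most one. Their
CHSH value is $\tr(\rho W)$, where
\begin{equation}
W=(A_0+A_1)\otimes B_0+(A_0-A_1)\otimes B_1 .
\end{equation}
Let $\Phi$ project on a maximally entangled state of two qubits. The singlet fidelity of $\rho$,
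also called its extractability~\cite{bardyn,kaniewski}, is
\begin{equation}
F(\rho)=\sup_{\Lambda_A,\Lambda_B}\tr\left[\Phi\,(\Lambda_A\otimes\Lambda_B)(\rho)\right],
\end{equation}
where $\Lambda_A,\Lambda_B$ are local channels with a qubit output. Such a channel is a local
isometry followed by a partial trace, so $F$ is the quantity that the SWAP method bounds from
below. It is convex, does not depend on the choice of $\Phi$, and is at least $1/2$, because the
parties can always output a fixed product state.

The strongest self-testing statement allowed by the value $\beta$ is given by
\begin{equation}
\FF(\beta)=\inf\left\{F(\rho):\ \tr(\rho W)\geq\beta\right\},
\end{equation}
with the infimum taken over all Hilbert spaces, states and measurements. The \emph{threshold} is
$\beta^*=\sup\{\beta:\FF(\beta)=1/2\}$. Let $k=1-1/\sqrt2$, let $\lambda\approx0.808530$ be the
positive solution of
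\begin{equation}
k\lambda^2=1-\lambda,
\label{lambda}
\end{equation}
and put $s_0=(1+\sqrt2)(3-\lambda)/8\approx0.661335$.

\medskip
\noindent\textbf{Main result.} \emph{For every $\beta=2\sqrt2-\epsilon$ in $[2,2\sqrt2]$,}
\begin{equation}
\max\left\{\frac12,\,1-\frac23\,\epsilon\right\}\ \leq\ \FF(\beta)\ \leq\
\max\left\{\frac12,\,1-s_0\,\epsilon\right\}.
\label{main}
\end{equation}
\emph{In particular,}
\begin{equation}
2.0723<2\sqrt2-\frac1{2s_0}\ \leq\ \beta^*\ \leq\ 2\sqrt2-\frac34<2.0785 .
\label{threshold}
\end{equation}

\section{The method}
\label{sec:method}

Here we derive the lower bound in Eq.~\eqref{main}. The framework is that of
Refs.~\cite{bardyn,kaniewski}: each party splits its system into qubits and applies a channel
that depends on the local measurements, and the fidelity is bounded through an operator
inequality. What is new is the choice of channels and the proof of the inequality.

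\subsection{Reduction to qubits}

We may assume that the dimensions are finite. Indeed, local channels that keep a large
finite-dimensional subspace, and reset its complement to a fixed state in it, produce states
$\rho_n\to\rho$ in trace norm with $F(\rho_n)\leq F(\rho)$. With the observables compressed to
these subspaces, the CHSH values converge to $\tr(\rho W)$. We may also assume
$A_i^2=B_i^2=\id$, by embedding $\mathcal H_A$ as the first summand of
$\mathcal H_A\oplus\mathcal H_A$ and substituting
\begin{equation}
A_i\to\begin{pmatrix}A_i&\sqrt{\id-A_i^2}\\ \sqrt{\id-A_i^2}&-A_i\end{pmatrix},
\end{equation}
and likewise for Bob.

By Jordan's lemma, Alice's space is then a direct sum of invariant blocks of dimension at most
two. After enlarging the one-dimensional blocks, each block has a basis in which
\begin{equation}
A_{0}=\cos a\,X+\sin a\,Z,\qquad A_{1}=\cos a\,X-\sin a\,Z,\qquad a\in[0,\pi/2],
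\end{equation}
where $X,Y,Z$ are the Pauli matrices. Bob's blocks have the same form with an angle $b$. On a pair
of blocks, writing $XZ$ for $X\otimes Z$ and so on,
\begin{equation}
W=2\left(\cos a\cos b\,XX+\cos a\sin b\,XZ+\sin a\cos b\,ZX-\sin a\sin b\,ZZ\right).
\end{equation}
As target we take the state that reaches $2\sqrt2$ at $a=b=\pi/4$,
\begin{equation}
\Phi=\frac14\left[\id+YY+\frac{XX+XZ+ZX-ZZ}{\sqrt2}\right].
\end{equation}
To extract it, each party measures which block it holds, and applies to that qubit a channel
determined by the angle of the block.

\subsection{Construction of the extraction channels}

We use pairs of qubit channels $\Lambda^+,\Lambda^-$ whose duals act as
\begin{equation}
X\mapsto xX,\qquad Y\mapsto yY\pm t\,\id,\qquad Z\mapsto zZ .
\label{channel}
\end{equation}
For all $x,z\in[0,1]$, such channels exist with $y=xz$ and
$t=\sqrt{(1-x^2)(1-z^2)}$~\cite{rsw}. If $x=\cos2\phi$ and $z=\cos2\chi$ with
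$\phi,\chi\in[0,\pi/4]$, their Kraus operators are
$\cos\phi\cos\chi\,\id\pm\sin\phi\sin\chi\,Y$ and
$\cos\phi\sin\chi\,X\mp i\sin\phi\cos\chi\,Z$.

Fix the constants
\begin{equation}
v=\frac{421}{500}=0.842,\qquad \tau=\sqrt{1-v^2},\qquad \mu=\frac{3v}{2},\qquad
a_1=\frac12\arcsin\frac23 .
\end{equation}
Let $c(a)=\cos(\pi/4-a)$, so that $2c(a)^2=1+\sin2a$, and let $c_1=c(a_1)=\sqrt{5/6}$. The
channels $\Lambda_a^\pm$ are defined as follows.
\begin{enumerate}
\item For $0\leq a\leq a_1$,
\begin{equation}
x=v,\qquad z=\mu\sin2a,\qquad y=vz,\qquad t=\tau\sqrt{1-z^2}.
\label{regI}
\end{equation}
At $a=0$ the channel measures $X$ and prepares a pure state. At $a=a_1$ we have $z=v$, and it is
an amplitude damping towards an eigenstate of $Y$.
\item For $a_1\leq a\leq\pi/4$, we apply $\Lambda^\pm_{a_1}$ with probability $r$ and the
identity otherwise:
\begin{equation}
r=\frac{1-c(a)}{1-c_1},\qquad x=z=1-r(1-v),\qquad y=1-r\tau^2,\qquad t=r\tau^2 .
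\label{regII}
\end{equation}
\item For $\pi/4\leq a\leq\pi/2$, we take the coefficients of the angle $\pi/2-a$ and exchange
$x$ with $z$.
\end{enumerate}
Each of these maps belongs to the family above or is a mixture of two of its members, so it is a
channel. Bob uses the same construction, and primes will denote his coefficients. The two parties
use \emph{the same sign}, in all blocks.

The purpose of the shift $t$ is visible at $a=b=0$. There the product state with $X=+1$ on both
sides has CHSH value $2$, and its output fidelity is $(1+x^2/\sqrt2+t^2)/4$. The dephasing
channels of Ref.~\cite{kaniewski} have $x=1$, $t=0$ and give $(2+\sqrt2)/8\approx0.427$, which is
exactly the value of Eq.~\eqref{kan} at $\beta=2$. This limitation of unital channels was noted in
Ref.~\cite{valcarce}. Tilting both outputs towards the same pole of the $Y$ axis raises the
fidelity to $(2-kv^2)/4$. The price is paid at $a=0$, $b=\pi/4$, where the fidelity of the states
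with CHSH value $2$ drops from $1/2$ to $(1+v)/4$. The two values agree at $v=\lambda$. We take
$v$ somewhat larger in order to accommodate the intermediate angles.

\subsection{State certification with an operator inequality}

Let $K$ be the average over the two signs of
$(\Lambda_a^{\pm}\otimes\Lambda_b^{\pm})^\dagger(\Phi)$. The terms $Y\otimes\id$ and
$\id\otimes Y$ cancel, and
\begin{equation}
4K=(1+tt')\,\id+yy'\,YY+\frac{xx'\,XX+xz'\,XZ+zx'\,ZX-zz'\,ZZ}{\sqrt2}.
\end{equation}
We claim that, for all $a,b\in[0,\pi/2]$,
\begin{equation}
K\ \geq\ \id-\frac23\left(2\sqrt2\,\id-W\right).
\label{opineq}
\end{equation}
Taking the expectation value in $\rho$ and summing over pairs of blocks, this shows that the output
fidelity averaged over the two signs is at least $1-\frac23[2\sqrt2-\tr(\rho W)]$. One of the two
signs achieves at least the average, so the lower bound in Eq.~\eqref{main} follows. No shared
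randomness is required.

To prove Eq.~\eqref{opineq}, put
\begin{equation}
S=\frac{16}3,\qquad m=\sqrt2\,S-3\approx4.542472 .
\end{equation}
The claim is that $T(a,b)=4K+(m-1)\id-SW/2$ is positive semidefinite. We use the same symmetries
as Ref.~\cite{kaniewski}. With $H=(X+Z)/\sqrt2$, conjugation by $H\otimes X$ maps $T(a,b)$ to
$T(\pi/2-a,b)$, and $X\otimes H$ does the same for $b$. Hence we may take $a,b\leq\pi/4$.

Extend the coefficients to $a\in[-\pi/4,0]$ by declaring $x,t$ even and $y,z$ odd. Then
Eq.~\eqref{regI} holds for all $|a|\leq a_1$. The operator $T$ commutes with $YY$, and conjugation
by $X\otimes\id$ exchanges the two eigenspaces of $YY$ while mapping $T(a,b)$ to $T(-a,b)$. It is
therefore enough to consider the eigenspace $YY=+1$ for all $a,b\in[-\pi/4,\pi/4]$. On this space
$ZZ=-XX$ and $ZX=XZ$, so $T=L\,\id-P\,XX-Q\,XZ$ with
\begin{equation}
L=m+tt'+yy',\qquad
P=S\cos(a-b)-\frac{xx'+zz'}{\sqrt2},\qquad
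Q=S\sin(a+b)-\frac{xz'+zx'}{\sqrt2}.
\label{LPQ}
\end{equation}
Since $L>0$ and $XX$ anticommutes with $XZ$, Eq.~\eqref{opineq} reduces to
\begin{equation}
D(a,b):=L^2-P^2-Q^2\ \geq\ 0\qquad\text{for all }a,b\in[-\pi/4,\pi/4].
\label{scalar}
\end{equation}
Appendix~\ref{app:proof} establishes this relation, which completes the proof of the lower bound.

\section{Limits to self-testing from CHSH}
\label{sec:limit}

We turn to the upper bound in Eq.~\eqref{main}. As in Refs.~\cite{coopmans,valcarce}, we mix a
singlet with separable states of CHSH value $2$, in which one or both parties answer
deterministically. Our mixture treats all deterministic strategies and both parties on an equal
footing. This symmetry lets us carry out the optimization over channels exactly.

\subsection{Construction of the state}

For $j\in\mathbb Z_8$, let $\ve_j=(\cos\frac{j\pi}4,0,\sin\frac{j\pi}4)$, and let $\psi_j$ be the
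pure qubit state with this Bloch vector. Each local space is the direct sum of a qubit and of four
orthonormal flag states $\ket{f_j}$. Alice's flags have $j$ odd and Bob's have $j$ even. We write
$f_j=\proj{f_j}$.

Assign the directions $\ve_0,\ve_2,\ve_1,\ve_7$ to $A_0,A_1,B_0,B_1$, respectively. The
observable with direction $\ve$ acts as $\ve\cdot\boldsymbol\sigma$ on the qubit, where
$\boldsymbol\sigma=(X,Y,Z)$, and has eigenvalue $\sqrt2\,\ve\cdot\ve_j=\pm1$ on the flag
$\ket{f_j}$. Let $\Phi^+=\frac14(\id+\sum_i\sigma_i\otimes\sigma_i^T)$ be the standard maximally
entangled state of the two qubits, and define
\begin{equation}
\rho_0=\nu_0\,\Phi^+
+\frac{\nu_1}8\Bigg(\sum_{j\text{ odd}}f_j\otimes\psi_j+\sum_{j\text{ even}}\psi_j\otimes f_j\Bigg)
+\frac{\nu_2}8\sum_{j\text{ even}}(f_{j-1}+f_{j+1})\otimes f_j ,
\label{state}
\end{equation}
with
\begin{equation}
\nu_0=\frac{1-\lambda}{3-\lambda}\approx0.0874,\qquad
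\nu_1=\frac{4\nu_0}{2-\lambda}\approx0.2933,\qquad
\nu_2=\frac{\nu_1}{2k\lambda}\approx0.6193 .
\label{weights}
\end{equation}
Equation~\eqref{lambda} gives $\nu_1+\nu_2=2/(3-\lambda)$, so the weights sum to one.

On the two qubits $W=\sqrt2(XX+ZZ)$. Hence $\Phi^+$ has CHSH value $2\sqrt2$, and a product state
with Bloch vectors $\vr,\vr'$ in the $XZ$ plane has value $\sqrt2\,\vr\cdot\vr'$. A flag $f_j$
enters this formula as the vector $\sqrt2\,\ve_j$. Every product term in Eq.~\eqref{state} thus
has value $2$, and
\begin{equation}
\beta_0:=\tr(\rho_0W)=2+(2\sqrt2-2)\nu_0=2\sqrt2-\frac1{2s_0}\approx2.07238 .
\end{equation}

\subsection{Singlet fidelity of the state}

We show that $F(\rho_0)=1/2$, taking $\Phi^+$ as the target. Bob's Bloch vectors are taken with
respect to $\boldsymbol\sigma^T$, at the input and at the output. This leaves the states $\psi_j$
and the set of allowed channels unchanged, and a product state then has fidelity
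$(1+\vr\cdot\vr')/4$.

An arbitrary channel of Alice acts on her qubit as an affine map $\vr\mapsto M\vr+\vt$, and sends
$f_j$ to a state with some Bloch vector $\vn_j$. Summing over her four flags, define
\begin{equation}
\bar\vn=\frac14\sum_j\vn_j,\qquad N=\frac12\sum_j\vn_j\ve_j^T .
\end{equation}
The $Y$ column of the matrix $N$ vanishes. We write $\langle M,N\rangle=\tr(M^TN)$ and
$\|N\|^2=\langle N,N\rangle$. The functions $1$, $\sqrt2\cos\frac{j\pi}4$ and
$\sqrt2\sin\frac{j\pi}4$ are orthonormal for the uniform distribution on either party's flags, so
Bessel's inequality gives
\begin{equation}
|\bar\vn|^2+n^2\leq1,\qquad\text{where } n=\|N\|/\sqrt2 .
\label{bessel}
\end{equation}
Collect Alice's data in $\alpha=(M,\vt,N,\bar\vn)$ and Bob's in $\alpha'$. Evaluating
Eq.~\eqref{state} term by term, with $\ve_{j-1}+\ve_{j+1}=\sqrt2\,\ve_j$ in the last sum, the output
fidelity is $[1+G(\alpha,\alpha')]/4$, where
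\begin{align}
G(\alpha,\alpha')={}&\nu_0\left[\vt\cdot\vt'+\langle M,M'\rangle\right]
+\frac{\nu_1}2\left[\vt\cdot\bar\vn'+\bar\vn\cdot\vt'
+\frac{\langle M,N'\rangle+\langle N,M'\rangle}2\right]\nonumber\\
&+\nu_2\left[\bar\vn\cdot\bar\vn'+\frac{\langle N,N'\rangle}{2\sqrt2}\right].
\end{align}
This symmetric bilinear form is a direct sum of copies of
\begin{equation}
\begin{pmatrix}\nu_0&\nu_1/2\\ \nu_1/2&\nu_2\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}\nu_0&\nu_1/4\\ \nu_1/4&\nu_2/(2\sqrt2)\end{pmatrix}.
\end{equation}
Both matrices are positive definite, because $\nu_0\nu_2>0.05>\nu_1^2/4>\sqrt2\,\nu_1^2/8$.
Therefore $2G(\alpha,\alpha')\leq G(\alpha,\alpha)+G(\alpha',\alpha')$. It remains to show that
$G(\alpha,\alpha)\leq1$, a statement about a single party.

For fixed $N$ and $\bar\vn$, the function $G(\alpha,\alpha)$ is convex in $(M,\vt)$, so it is
maximized by an extremal qubit channel. By the theorem of Ruskai, Szarek and Werner~\cite{rsw},
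for every extremal channel there are $x,z\in[0,1]$ such that $M$ has singular values $x,z,xz$ and
$|\vt|^2=(1-x^2)(1-z^2)$. Put $q=(x^2+z^2)/2\in[0,1]$. Then
\begin{equation}
|\vt|^2+\|M\|^2=1+2x^2z^2\leq1+2q^2,\qquad |\vt|\leq1-q,\qquad
\langle M,N\rangle\leq2n\sqrt q .
\end{equation}
The first two estimates are the inequality between the geometric and arithmetic means. The third
is the Cauchy-Schwarz inequality: only two columns of $M$ contribute, and their squared norms add
up to at most $x^2+z^2$. Using Eq.~\eqref{bessel} and then Eq.~\eqref{weights}, we obtain
\begin{align}
G(\alpha,\alpha)&\leq\nu_0(1+2q^2)+\nu_1\left(1-q+n\sqrt q\right)+\nu_2(1-kn^2)\nonumber\\
&=1-\nu_1\left[\left(1-\frac\lambda2\right)q(1-q)+\frac{(n-\lambda\sqrt q)^2}{2\lambda}\right]
\ \leq\ 1 .
\end{align}
Hence $F(\rho_0)=1/2$, and $\FF(\beta)=1/2$ for $\beta\leq\beta_0$.

For larger violations, consider $(1-\theta)\rho_0+\theta\,\Phi^+$ with $\theta\in[0,1]$ and the
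same measurements. It has $\epsilon=(1-\theta)/(2s_0)$, and by convexity its singlet fidelity is
at most $(1+\theta)/2=1-s_0\epsilon$. This proves the upper bound in Eq.~\eqref{main}.

\section{Comparison with previous bounds}
\label{sec:compare}

The lower bound in Eq.~\eqref{main} is strictly larger than both $1/2$ and Eq.~\eqref{kan} for
$2\sqrt2-3/4<\beta<2\sqrt2$. In particular, CHSH values between $2.0785$ and $2.1058$ now certify
a non-trivial fidelity, while those between $2.05$ and $2.0723$ are shown not to.
Table~\ref{tab} evaluates the bounds at a few points. At $\beta=2.57$, where the SWAP method
guarantees a fidelity of $70\%$~\cite{swap}, the optimal guarantee lies between $82.7\%$ and
$83.0\%$.

\begin{table}[ht]
\caption{Bounds on $\FF(\beta)$, rounded outwards. The last column results from mixing the state
of Ref.~\cite{valcarce}, whose CHSH value is $2+0.061(2\sqrt2-2)$, with a singlet.}
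\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\beta$ & Lower, Ref.~\cite{kaniewski} & Lower, Eq.~\eqref{main} & Upper, Eq.~\eqref{main}
& Upper, Ref.~\cite{valcarce}\\ \hline
2.10 & 0.500 & 0.514 & 0.519 & 0.532\\
2.25 & 0.599 & 0.614 & 0.618 & 0.629\\
2.40 & 0.703 & 0.714 & 0.717 & 0.725\\
2.57 & 0.821 & 0.827 & 0.830 & 0.834
\end{tabular}
\end{ruledtabular}
\end{table}

The two sides of Eq.~\eqref{main} are furthest apart at $\epsilon=3/4$, where they differ by
$\frac34(\frac23-s_0)<0.004$. The corresponding gap between the earlier bounds is about $0.036$.
The interval that contains the threshold shrinks from a length of about $0.055$ to about $0.006$.

\section{Conclusion}

We have shown that a CHSH value $2\sqrt2-\epsilon$ certifies a singlet fidelity of
$1-2\epsilon/3$, and that no argument based on this value alone can add more than $0.004$ to the
resulting guarantee. Both bounds come from one trade-off. A party whose measurements commute must
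produce an output that agrees with its partner's, without knowing whether the partner's
measurements commute as well. Non-unital channels resolve this conflict better than dephasing
does, and the state $\rho_0$ shows that little room is left.

We have not determined $\FF$ exactly, and we do not claim that either side of Eq.~\eqref{main} is
tight. The state $\rho_0$ involves only commuting and anticommuting observables, and blocks with
intermediate angles might give a stronger example. It would also be natural to try the present
channels in other tasks whose analysis rests on Eq.~\eqref{kan}, such as the certification of
entangled measurements.

\appendix

\section{Proof of relation (\ref{scalar})}
\label{app:proof}

The function $D$ is invariant under $a\leftrightarrow b$ and under $(a,b)\to(-a,-b)$, so it
suffices to consider $b\geq|a|$. We distinguish four cases. The decimal numbers below come from
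evaluating the displayed closed-form expressions, with
\begin{gather*}
v^2=0.708964,\qquad v^3\approx0.596948,\qquad v^4\approx0.502630,\qquad \mu=1.263,\\
\tau^2=0.291036,\qquad\tau^3\approx0.157007,\qquad\tau^4\approx0.084702,\qquad
c_1\approx0.912871 .
\end{gather*}
Write $\sigma=\sin2a$, $\sigma'=\sin2b$, $h=\cos a+\sin a=\sqrt{1+\sigma}$ and $c'=c(b)$. In the
first three cases $b\geq a_1$, so $x'=z'$. Passing from $P,Q$ to $(P\pm Q)/\sqrt2$ in
Eq.~\eqref{LPQ} then gives
\begin{equation}
D=L^2-C^2-S^2(1-\sigma)(1-c'^2),\qquad C=Shc'-(x+z)x' .
\label{Diso}
\end{equation}

\subsection{The case $|a|\leq a_1\leq b$}

Put $u=3\sigma/2\in[-1,1]$, so that $z=vu$. By Eq.~\eqref{regII}, $L$ and $C$ are affine in Bob's
parameter $r'\in[0,1]$. Their values at $r'=0$ and $r'=1$ are
\begin{align}
L_0&=m+v^2u, & C_0&=Sh-v(1+u),\nonumber\\
L_1&=m+\tau^3\sqrt{1-v^2u^2}+v^4u, & C_1&=Sc_1h-v^2(1+u).
\end{align}
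Moreover $1-c'^2=2r'(1-r')(1-c_1)+r'^2(1-c_1^2)$. Hence
\begin{equation}
D=(1-r')^2D_{00}+2r'(1-r')D_{01}+r'^2D_{11},
\end{equation}
where
\begin{align}
D_{00}&=L_0^2-C_0^2,\\
D_{01}&=L_0L_1-S^2\left[1+\tfrac23(2c_1-1)u\right]+Sv(v+c_1)(1+u)h-v^3(1+u)^2,\label{D01}\\
D_{11}&=L_1^2-S^2\left[1+\tfrac49u\right]+2Sc_1v^2(1+u)h-v^4(1+u)^2.\label{D11}
\end{align}
We show that all three coefficients are positive.

For $D_{00}$, note that $C_0\geq S/\sqrt3-2v>0$. Let $J=(1+v)\mu=2.326446$. Since
$vu=\mu(h^2-1)$,
\begin{equation}
L_0-C_0=m+v+J(h^2-1)-Sh\ \geq\ (m+v)-\left(J+\frac{S^2}{4J}\right)>5.3844-5.3831>0 .
\label{edge}
\end{equation}

For the other two we use
\begin{equation}
\sqrt{1-v^2u^2}\geq1-(1-\tau)u^2,\qquad h\geq1+\frac u3-0.09\,u^2 .
\label{roots}
\end{equation}
The first inequality holds by concavity in $u^2$. The second follows from
$1+u/3-h=u^2/[9(1+u/3+h)]$ and $9(1+u/3+h)\geq6+3\sqrt3>1/0.09$. The first one gives
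$L_1\geq m+\tau^3+v^4u-(\tau^3-\tau^4)u^2>0$. Since also $L_0>0$ and $1+u\geq0$, inserting
Eq.~\eqref{roots} into Eqs.~\eqref{D01} and~\eqref{D11} gives polynomial lower bounds. Their
coefficients, to four decimals, are
\begin{equation}
\begin{array}{c|rrrrr}
 & 1 & u & u^2 & u^3 & u^4\\ \hline
D_{01} & 0.1864 & -0.7301 & 1.3486 & -0.7605 & 0\\
D_{11} & 0.0414 & 0.2815 & 0.7502 & -0.6940 & 0.0052
\end{array}
\end{equation}
As $|u|\leq1$, the rounding errors can be absorbed in the constant terms:
\begin{align}
D_{01}&\geq0.185-0.73\,u+1.348\,u^2-0.76\,u^3
=(1-u)(0.185-0.545\,u+0.76\,u^2)+0.043\,u^2,\\
D_{11}&\geq0.04+0.281\,u+0.75\,u^2-0.694\,u^3 .
\end{align}
The first bound is positive because $0.545^2<4\times0.185\times0.76$. The second is positive for
$u\geq0$ because $0.75\,u^2\geq0.694\,u^3$. For $u<0$ its cubic term is positive, and so is the
remaining quadratic, because $0.281^2<4\times0.04\times0.75$.

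\subsection{The case $a_1\leq a\leq b$}

With $c=c(a)$ we have $C=(m+3)cc'-2xx'$. The difference $L-C$ is affine in each of $r$ and $r'$.
It vanishes at $(r,r')=(0,0)$. It is positive at $(1,0)$ by Eq.~\eqref{edge}, and at $(0,1)$ by
symmetry. At $(1,1)$ it equals $m+\tau^4+v^4-\frac56(m+3)+2v^2>0.26$. Therefore
\begin{equation}
L-C\geq0.26\,rr',\qquad L+C\geq m+\tfrac56(m+3)-2>8.8 .
\end{equation}
On the other hand, $1-\sigma=2(1-c^2)\leq4(1-c_1)r$ and $1-c'^2\leq2(1-c_1)r'$. The term
subtracted from $L^2-C^2$ in Eq.~\eqref{Diso} is thus at most
$8S^2(1-c_1)^2rr'\leq1.73\,rr'$. It follows that $D\geq(2.28-1.73)\,rr'\geq0$.

\subsection{The case $a_1\leq-a\leq b$}

Let $r$ be the parameter of the angle $-a$, and put $\eta=r+r'$. Now $x+z=0$ and
$y=-(1-r\tau^2)$, so Eq.~\eqref{Diso} becomes
\begin{equation}
D=L^2-S^2\left(1-|\sigma|\sigma'\right),\qquad L=m-1+\tau^2\eta\geq3.54+0.29\,\eta .
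\end{equation}
If $\eta\geq1.6$, then $L>4$ and $|\sigma|\sigma'\geq4/9$ give $D>16-5S^2/9>0$. If
$\eta\leq1.6$, we use $1-|\sigma|\sigma'\leq(1-|\sigma|)+(1-\sigma')\leq4(1-c_1)\eta$ and
$4S^2(1-c_1)<10$ to get
\begin{equation}
D\geq(3.54+0.29\,\eta)^2-10\,\eta .
\end{equation}
The right-hand side decreases on $[0,1.6]$ and equals $4.004^2-16>0$ at $\eta=1.6$.

\subsection{The case $|a|,|b|\leq a_1$}

Here we use concavity to move to the boundary of the square or to the line $a+b=0$. Put
$\xi=\cos(a-b)$, $\zeta=\sin(a+b)$ and
\begin{equation}
p=zz'=\mu^2(\zeta^2+\xi^2-1),\qquad \Omega=\sqrt{(1-z^2)(1-z'^2)}>0 .
\end{equation}
Since $z+z'=2\mu\zeta\xi$, Eqs.~\eqref{regI} and~\eqref{LPQ} give
\begin{gather}
L=m+v^2p+\tau^2\Omega,\qquad P=S\xi-\frac{v^2+p}{\sqrt2},\qquad
Q^2=\zeta^2\left(S-\sqrt2\,v\mu\xi\right)^2,\\
\Omega^2=(1+p)^2-(z+z')^2=\Gamma^2-4\xi^2(1-\xi^2)(\mu^2-1),\qquad \Gamma=2\xi^2-1-p .
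\label{Omega}
\end{gather}
Fix $a-b$, and let $|a+b|$ run from $0$ to its largest value $2a_1-|a-b|<\pi/2$. Then $p$
increases, $D$ is a function of $p$ alone, and $Q^2$ is affine in $p$. We have
\begin{equation}
\Gamma=\cos2a\cos2b-(\mu^2-1)\sigma\sigma'\geq\tfrac59-\tfrac49(\mu^2-1)=\tau^2>0,
\end{equation}
so $\Gamma\geq\Omega$ by Eq.~\eqref{Omega} and $\mu>1$. Denoting derivatives in $p$ by dots, it
follows that $\dot\Omega=-\Gamma/\Omega\leq-1$ and $\ddot\Omega=(1-\dot\Omega^2)/\Omega\leq0$.
Expanding $L^2$ and using $m+v^2p>0$, we find
\begin{equation}
\tfrac12\ddot D=v^4+\tau^4+2v^2\tau^2\dot\Omega+\tau^2(m+v^2p)\ddot\Omega-\tfrac12
\ \leq\ (v^2-\tau^2)^2-\tfrac12<0 .
\end{equation}
Thus $D$ is concave in $p$, and its minimum is attained at an endpoint.

At the upper endpoint one of $|a|,|b|$ equals $a_1$. Up to the symmetries of $D$, this point
belongs to the first case. At the lower endpoint $a=-b$, so $Q=0$, $p=\mu^2(\xi^2-1)\leq0$ and
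$\Omega=1+p$. Also $P>0$, because $\xi\geq\sqrt5/3$. With
$\kappa=(1+1/\sqrt2)\mu^2\approx2.723124$,
\begin{align}
L-P&=m+1-kv^2+\kappa(\xi^2-1)-S\xi\nonumber\\
&\geq(m+1-kv^2)-\left(\kappa+\frac{S^2}{4\kappa}\right)>5.3348-5.3346>0 .
\end{align}
Hence $D>0$ at this endpoint too, and relation~\eqref{scalar} is proved.

\end{document}
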